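\documentclass[reqno,11pt]{article}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfs}{{\sf s}}
\newcommand{\rme}{{\mathrm e}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\BE}{{\sf BE}}
\newcommand{\XX}{{\bf X}}
\newcommand{\Ptwo}{\mathscr P_2(X)}
\newcommand{\CC}[1]{\textup{(C$_{#1}$)}}
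\newcommand{\fr}{\hfill$\blacksquare$}

\title{On discrete paths, density bounds and the Local-to-Global property
of $\RCD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short optimal transport proof of the Local-to-Global property of the
$\RCD^*(K,N)$ condition, $N\in[1,\infty]$, in locally compact length spaces, a theorem of
Ambrosio, Mondino and Savar\'e.

The main step produces Wasserstein geodesics with bounded densities from local curvature
bounds, through a minimum problem for partial transport plans on discrete paths.
The argument needs neither the Bakry-\'Emery theory nor any form of non-branching.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{\em Globalization of curvature-dimension conditions.}
The conditions $\CD(K,N)$ of \textsc{Lott-Villani} \cite{LV} and \textsc{Sturm}
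\cite{StI,StII}, and the reduced condition $\CD^*(K,N)$ of \textsc{Bacher-Sturm} \cite{BS},
ask for the convexity of an entropy along geodesics of the Wasserstein space. One would like to
verify them on the sets of an open covering. An example of \textsc{Rajala} \cite{Ra16} shows
that this is not possible in general. The first positive results, \cite[Theorem~4.17]{StI} and
\cite[Theorem~5.1]{BS}, assume that geodesics do not branch, and also that a suitable class of
absolutely continuous measures is a geodesic space.

The second assumption reflects a real difficulty. A Wasserstein geodesic can always be cut into
small pieces, each contained in one set of the covering. The local hypothesis, however, applies to
a piece only if its endpoints are absolutely continuous, and for the intermediate measures of
a long geodesic this is part of what has to be proved.

\paragraph{\em The Riemannian case.}
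The $\RCD$ conditions \cite{AGS14,AGMR,EKS,AMS19} add the requirement that the Cheeger energy be
quadratic. \textsc{Ambrosio, Mondino and Savar\'e} proved in
\cite[Theorems~7.3 and~7.8]{AMS} that they do globalize: \emph{a length space covered by open sets
whose closures are $\RCD^*(K,N)$ is itself $\RCD^*(K,N)$}, provided it is locally compact
when $N=\infty$. Their proof translates the problem into the Bakry-\'Emery condition $\BE(K,N)$,
by the equivalence theorems of \cite{AGS15,EKS,AMS19}. It then relies on higher integrability and
Sobolev regularity of the squared gradient, on the measure-valued $\Gamma_2$ tensor, and on
partitions of unity with bounded Laplacian.

For $N<\infty$ there is a second proof, due to \textsc{Erbar, Kuwada and Sturm}
\cite[Theorems~3.14 and~3.25]{EKS}, which is the closest to ours. It stays within optimal transport
and uses the essential non-branching theorem of \textsc{Rajala-Sturm} \cite{RS}.
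As pointed out in \cite[\S2]{DP}, the absolute continuity of the intermediate measures can be
obtained there from a local version of the theorem of \textsc{Cavalletti-Mondino} \cite{CMo}
on optimal maps. That theorem rests on the measure contraction property (see also \cite{CS}) and is
finite-dimensional. The globalization of the full $\CD(K,N)$ condition in essentially non-branching
spaces \cite{CMi,Li} is a deeper result, also for finite $N$. Local $\RCD$ conditions on open sets
have recently been studied in \cite{ANRV}.

Our aim is to prove the theorem of \cite{AMS}, for finite and infinite $N$, without any of these
tools. Besides textbook facts on optimal transport and length spaces we quote two results.
One is the local compactness of finite-dimensional spaces. The other is the equivalence of the two
usual definitions of $\RCD(K,\infty)$, with convexity along \emph{some} or along \emph{every}
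geodesic. We apply it once, after global convexity along some geodesic has been proved.

\paragraph{\em Short geodesics and discrete paths.}
Write $\|\mu\|$ for the $L^\infty$ norm of the density of $\mu$. We first observe that non-branching
is not needed to add up local inequalities. If a transport along short geodesics is split
according to the position at the \emph{intermediate} time $t$, the pieces are disjoint at time
$t$, and their overlap at times $0$ and $1$ has the favourable sign. In particular such a
transport satisfies
\begin{equation}\label{eq:intro1}
  \|\mu_{1/2}\|\le 2\sqrt{\|\mu_0\|\,\|\mu_1\|}.
\end{equation}

To deal with distant measures, we consider measures $\alpha$ on discrete paths $(x_0,\dots,x_n)$
with short steps, which carry almost all the mass at almost optimal cost. Among them we minimize
$\sum_k\|\alpha_k\|$, where $\alpha_k$ is the law of $x_k$. We compare a minimizer with the measure
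obtained by replacing $\alpha_k$ with a midpoint of $\alpha_{k-1}$ and $\alpha_{k+1}$. This may
create long steps, but the paths containing them can simply be discarded, which increases no
density. Hence \eqref{eq:intro1} gives
\begin{equation}\label{eq:intro2}
  \|\alpha_k\|\le 2\sqrt{\|\alpha_{k-1}\|\,\|\alpha_{k+1}\|},\qquad 0<k<n.
\end{equation}
This bounds all the densities in terms of the endpoints and $n$, however small the error in mass
and cost. In the limit we find a geodesic with bounded densities, and along it convexity is a
local property in time.

Several ingredients have earlier sources. Midpoint replacement is \textsc{Birkhoff}'s curve
shortening \cite{Bi}, and it is iterated in the Wasserstein space in \cite{StI,BS}.
The selection of intermediate measures by minimizing a functional of the density, and the
restriction of plans at an intermediate time, were used by \textsc{Rajala} \cite{Ra12} under global
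curvature bounds. Convexity in time for minimizers of a discrete action penalized by the entropy
appears in the work of \textsc{Lavenant} \cite{La}, and partial transport with a fixed reward per
unit of mass in that of \textsc{Caffarelli-McCann} \cite{CaM}. What we add is the use of partial
plans to keep the replacement within the range of the local hypothesis, together with the
observation that the whole globalization can then be done without non-branching.

\paragraph{\em Plan of the paper.}
Section~\ref{sec:prelim} contains the definitions and the quoted results.
Section~\ref{sec:short} treats transports along short geodesics, and Section~\ref{sec:bounded}
constructs geodesics with bounded densities. In Section~\ref{sec:long} we pass from short to long
time intervals. The Local-to-Global theorems are stated and proved in Section~\ref{sec:RCD}.

\section{Notation, preliminaries and the $\RCD^*(K,N)$ condition}\label{sec:prelim}

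\paragraph{\em Metric measure spaces and optimal plans.}
As in \cite{AMS}, $\XX$ is the class of triples $(X,\sfd,\mm)$ such that
\begin{itemize}
\item[(a)] $(X,\sfd)$ is a complete separable metric space;
\item[(b)] $\mm$ is a Borel measure with full support, and $\mm(B_r(o))\le c\,\rme^{c r^2}$ for
  some $o\in X$, $c>0$ and all $r>0$;
\item[(c)] the Cheeger energy is a quadratic form.
\end{itemize}
Property (c) will enter only through Theorem~\ref{thm:some-every}.
For a finite measure $\mu$ on $X$ we set
\[
  \|\mu\|:=\inf\{a\ge0:\ \mu\le a\,\mm\}\in[0,\infty].
\]
This quantity is monotone in $\mu$ and lower semicontinuous under weak convergence.
If $\mu=\rho\mm$ has finite second moment, (b) implies that $(\rho\log\rho)^-$ is integrable, so that
$\Ent(\mu):=\int\rho\log\rho\,\d\mm\in(-\infty,\infty]$ is well defined. We set $\Ent(\mu):=\infty$ if
$\mu$ is not absolutely continuous.

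Let $\Geo(X)$ be the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and put
$\rme_t(\gamma):=\gamma_t$ and $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$. For two measures of equal mass,
$W_2^2$ is the least cost $\int\sfd^2$ of a coupling. An \emph{optimal plan} is a finite measure
$\ppi$ on $\Geo(X)$, of any mass, whose marginals $\mu_t:=(\rme_t)_\sharp\ppi$ have finite second
moment and satisfy $\int\ell^2\,\d\ppi=W_2^2(\mu_0,\mu_1)$. We use the gluing lemma and the following
standard facts \cite[Chapters~1, 4, 5 and~7]{Vi}.
\begin{itemize}
\item If $\ppi$ is optimal, so is every measure $\ppi'\le\ppi$, and so is the plan obtained by
  restricting the geodesics to an interval $[a,b]$ and reparametrizing them on $[0,1]$.
  The pairs $(\gamma_0,\gamma_1)$, $\gamma\in\supp\ppi$, form a $\sfd^2$-cyclically monotone set.
\item If $X$ is proper and geodesic, any two measures in $\Ptwo$ are joined by an optimal plan, and the
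  constant speed geodesics of $(\Ptwo,W_2)$ are exactly the curves $t\mapsto\mu_t$ given by
  optimal plans of mass one.
\end{itemize}
A complete, locally compact length space is proper and geodesic \cite[\S2.5]{BBI}.

\paragraph{\em The convexity inequalities.}
Fix $K\in\R$. For $\kappa\in\R$ let $\sfs_\kappa$ solve $\sfs''+\kappa\sfs=0$ with $\sfs(0)=0$,
$\sfs'(0)=1$. For $M\in[1,\infty)$, $\theta\ge0$ and $\kappa:=K\theta^2/M$, the distortion
coefficients are
\[
  \sigma^{(t)}_{K/M}(\theta):=\frac{\sfs_\kappa(t)}{\sfs_\kappa(1)}\quad\text{if }\kappa<\pi^2,
  \qquad \sigma^{(t)}_{K/M}(\theta):=+\infty\quad\text{otherwise}.
\]
If $\ppi$ is an optimal plan with $\mu_t=\rho_t\mm$, we define $\ppi$-a.e.
\[
  h^M_t(\gamma):=\rho_t(\gamma_t)^{-1/M}\quad(M<\infty),\qquad
  h^\infty_t(\gamma):=-\log\rho_t(\gamma_t),
\]
and, for $t\in(0,1)$,
\[
  H^M_t:=
  \begin{cases}
    \sigma^{(1-t)}_{K/M}(\ell)\,h^M_0+\sigma^{(t)}_{K/M}(\ell)\,h^M_1&\text{if }M<\infty,\\[3pt]
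    (1-t)\,h^\infty_0+t\,h^\infty_1+\frac K2\,t(1-t)\,\ell^2&\text{if }M=\infty.
  \end{cases}
\]
An optimal plan with $\mu_0,\mu_1\ll\mm$ is said to \emph{satisfy \CC{M}} if
\begin{equation}\label{eq:CM}
  \mu_t\ll\mm\quad\text{and}\quad \int h^M_t\,\d\ppi\ge\int H^M_t\,\d\ppi
  \qquad\text{for every }t\in(0,1).
\end{equation}
For $M=\infty$ the inequality reads
\begin{equation}\label{eq:Kconv}
  \Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\frac K2\,t(1-t)\,W_2^2(\mu_0,\mu_1).
\end{equation}
For $M<\infty$ it is the inequality of \cite{BS} for the R\'enyi entropy. Both are unchanged when
$\ppi$ is multiplied by a positive constant.

\begin{definition}[$\RCD(K,\infty)$ and $\RCD^*(K,N)$ spaces]\label{def:RCD}
  A space $(X,\sfd,\mm)\in\XX$ is $\RCD(K,\infty)$ if any two absolutely continuous measures in
  $\Ptwo$ are joined by an optimal plan, and every such plan satisfies \CC{\infty}.

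  It is $\RCD^*(K,N)$, $N\in[1,\infty)$, if any two absolutely continuous probability measures with
  bounded support are joined by an optimal plan, and every such plan satisfies \CC{M} for all
  $M\in[N,\infty)$.
\end{definition}

These are the definitions of \cite[\S7]{AMS}, written for plans and with the sign convention of
\cite{BS}. For finite $M$ the inequality is usually stated for the absolutely continuous part of
$\mu_t$, without asking that $\mu_t\ll\mm$. This makes no difference. If $\mu_t$ charged an
$\mm$-null set $S$, the restriction of $\ppi$ to $\{\gamma_t\in S\}$ would have a vanishing left hand
side and a positive right hand side.

\begin{remark}[Letting $M\to\infty$]\label{rem:Minfty}\upshape
  Suppose that $\mu_0,\mu_1$ have bounded supports and bounded densities, and that $\ppi$ satisfies
  \CC{M} for all $M\in[N,\infty)$. Then $\ppi$ satisfies \CC{\infty}. Indeed, $h^N_t$ is integrable and
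  $M(h_t^M-1)\downarrow h^\infty_t$ as $M\uparrow\infty$, while $h^\infty_0,h^\infty_1$ are bounded below.
  Moreover, uniformly for bounded $\theta$,
  \[
    \sigma^{(t)}_{K/M}(\theta)\to t,\qquad
    M\Big(\sigma^{(1-t)}_{K/M}(\theta)+\sigma^{(t)}_{K/M}(\theta)-1\Big)\to\frac K2\,t(1-t)\,\theta^2 .
  \]
  So it suffices to subtract the mass of $\ppi$ from both sides of \eqref{eq:CM}, multiply by $M$,
  and pass to the limit.\fr
\end{remark}

\paragraph{\em Two quoted results.}
The first is that \emph{an $\RCD^*(K,N)$ space with $N<\infty$ is locally compact}, by the
Bishop-Gromov inequality (see \cite[Corollary~2.4]{StII} and \cite[Remark~2.4]{BS}). The second
combines \cite[Theorem~6.1]{AGMR} with \cite[Theorem~3.2]{DS}.

\begin{theorem}[Some geodesic and every geodesic]\label{thm:some-every}
  Let $(X,\sfd,\mm)\in\XX$. Assume that any two measures in $\Ptwo$ with finite entropy are joined by
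  a geodesic of $(\Ptwo,W_2)$ satisfying \eqref{eq:Kconv} for all $t$. Then \eqref{eq:Kconv} holds along
  every geodesic between two such measures.
\end{theorem}

\paragraph{\em The local hypothesis.}
In Sections~\ref{sec:short}, \ref{sec:bounded} and \ref{sec:long} we fix $N\in[1,\infty]$ and assume:
\begin{itemize}
\item[(L)] $(X,\sfd)$ is proper and geodesic, $\mm$ satisfies (b), and there is an open covering
  $\{U_i\}_{i\in I}$ of $X$ with the following property. Let $\ppi$ be an optimal plan concentrated on
  geodesics contained in a single $U_i$, such that $\mu_0,\mu_1$ are absolutely continuous with bounded
  support. Then $\ppi$ satisfies \CC{M} for every finite $M\ge N$, and it satisfies \CC{\infty} if
  $\|\mu_0\|,\|\mu_1\|<\infty$.
\end{itemize}
Such a plan is also an optimal plan of the space $(\bar U_i,\sfd,\mm\llcorner\bar U_i)$, with the same
densities. By Remark~\ref{rem:Minfty}, the property required of the covering therefore holds whenever
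all these spaces are $\RCD^*(K,N)$, or $\RCD(K,\infty)$ in the case $N=\infty$.

\section{Convexity along short geodesics}\label{sec:short}

Given a compact set $C\subset X$, we choose $\delta=\delta(C)>0$ such that $|K|\delta^2\le1$ and every
subset of $C$ of diameter at most $3\delta$ lies in some $U_i$. A geodesic is \emph{short} if it is
contained in $C$ and has length at most $\delta$. An optimal plan is short if it is concentrated on
short geodesics.

\begin{lemma}[Splitting at the intermediate time]\label{lem:short}
  Let $\ppi$ be a short optimal plan with $\mu_0,\mu_1\ll\mm$, and let $M\in[N,\infty]$. If $M=\infty$,
  assume also $\|\mu_0\|,\|\mu_1\|<\infty$. Then for every $t\in(0,1)$ we have $\mu_t\ll\mm$ and
  \begin{equation}\label{eq:short}
    \int_{\{\gamma_t\in B\}}h^M_t\,\d\ppi\ge\int_{\{\gamma_t\in B\}}H^M_t\,\d\ppi
    \qquad\text{for every Borel set }B\subset X.
  \end{equation}
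  In particular $\ppi$ satisfies \CC{M}. Moreover, if $\|\mu_0\|,\|\mu_1\|<\infty$, then
  \begin{equation}\label{eq:Linfty}
    \|\mu_t\|\le 2\,\|\mu_0\|^{1-t}\,\|\mu_1\|^t.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $B\subset C$ be a Borel set of diameter at most $\delta$, and let $\ppi'$ be the restriction of
  $\ppi$ to $\{\gamma_t\in B\}$. The short geodesics that meet $B$ fill a subset of $C$ of diameter at most
  $3\delta$, so $\ppi'$ satisfies \CC{M} by (L). Its marginals obey
  \[
    \mu'_t=\mu_t\llcorner B,\qquad \mu'_0\le\mu_0,\qquad \mu'_1\le\mu_1 .
  \]
  Since $C$ is a finite disjoint union of such sets $B$, we get $\mu_t\ll\mm$. The functions $r^{-1/M}$ and
  $-\log r$ are decreasing. Hence, $\ppi'$-a.e., the function $h^M_t$ built from $\ppi'$ equals the one built
  from $\ppi$, while the function $H^M_t$ built from $\ppi'$ is at least the one built from $\ppi$. This proves
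  \eqref{eq:short} for small $B$, and the general case follows by finite additivity. (The positive parts
  of the integrands are integrable, because $\mm(C)<\infty$.)

  For \eqref{eq:Linfty} we may assume $\ppi\neq0$. Call $a$ its right hand side. Since $|K|\delta^2/8\le\log2$,
  we have $H^\infty_t\ge-\log a$ $\ppi$-a.e. On the other hand, $h^\infty_t<-\log a$ whenever $\gamma_t$ belongs to
  $B:=\{\rho_t>a\}$. So \eqref{eq:short} with $M=\infty$ forces $\mu_t(B)=0$.
\end{proof}

\section{Geodesics with bounded densities}\label{sec:bounded}

The next proposition is the core of the proof. It uses the curvature assumption only through
\eqref{eq:Linfty}.

\begin{proposition}[Bounded interpolation]\label{prop:bounded}
  Let $\mu_0,\mu_1$ be probability measures with bounded support such that
  $D:=\max\{\|\mu_0\|,\|\mu_1\|\}<\infty$. Then they are joined by an optimal plan with
  $\sup_{t\in[0,1]}\|\mu_t\|<\infty$.
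\end{proposition}

\begin{proof}
  Let both supports lie in the closed ball $\bar B_R(o)$, $R>0$, so that $W:=W_2(\mu_0,\mu_1)\le2R$. Take
  $C:=\bar B_{4R}(o)$ and $\delta:=\delta(C)$, and fix an integer $n\ge2$ with $6R/\sqrt n\le\delta$.
  For $x=(x_0,\dots,x_n)\in X^{n+1}$ set
  \[
    A(x):=n\sum_{k=1}^n\sfd^2(x_{k-1},x_k),\qquad
    \Omega:=\big\{x:\ x_0\in\bar B_R(o),\ A(x)\le9R^2\big\}.
  \]
  By the Cauchy-Schwarz inequality $\sum_k\sfd(x_{k-1},x_k)\le\sqrt{A(x)}$. Thus the steps of a path in
  $\Omega$ have total length at most $3R$, and each has length at most $3R/\sqrt n\le\delta/2$.
  It follows that $\Omega$ is compact and that
  \begin{equation}\label{eq:steps}
    \text{if $x\in\Omega$ and $0<k<n$, every geodesic from $x_{k-1}$ to $x_{k+1}$ is short.}
  \end{equation}
  We denote by $\alpha_0,\dots,\alpha_n$ the marginals of a measure $\alpha$ on $X^{n+1}$.
  For $\eps\in[0,R^2]$, let $S_\eps$ be the set of nonnegative measures $\alpha$ concentrated on $\Omega$ such that
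  \begin{equation}\label{eq:S}
    \alpha_0\le\mu_0,\qquad\alpha_n\le\mu_1,\qquad\int(9R^2-A)\,\d\alpha\ge9R^2-W^2-\eps .
  \end{equation}
  These sets are weakly compact, do not contain the zero measure, and decrease to $S_0$ as
  $\eps\downarrow0$.

  \smallskip\noindent
  \emph{Step 1: for $\eps>0$, the functional $F(\alpha):=\sum_{k=1}^{n-1}\|\alpha_k\|$ has a finite minimum on $S_\eps$.}
  By lower semicontinuity it is enough to find one $\alpha\in S_\eps$ with $F(\alpha)<\infty$. Draw a geodesic
  $\gamma$ according to an optimal plan from $\mu_0$ to $\mu_1$, and put $x_0:=\gamma_0$, $x_n:=\gamma_1$.
  For $0<k<n$, draw $x_k$ according to the normalized restriction of $\mm$ to $B_r(\gamma_{k/n})$.
  Let $\alpha$ be the law of $x$. Then $\sqrt{A(x)}\le\ell(\gamma)+2nr\le 2R+2nr$ and
  $\int A\,\d\alpha\le(W+2nr)^2$, so that $\alpha\in S_\eps$ for small $r>0$. Moreover, for $0<k<n$,
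  \[
    \|\alpha_k\|\le\Big(\inf_{y\in C}\mm(B_r(y))\Big)^{-1}<\infty,
  \]
  because $C$ is compact and $\mm$ has full support.

  \smallskip\noindent
  \emph{Step 2: a minimizer $\alpha$ satisfies $\|\alpha_k\|\le2^{n^2}D$ for all $k$.}
  Put $a_k:=\|\alpha_k\|\in(0,\infty)$. Fix $0<k<n$ and an optimal plan $\ppi$ from $\alpha_{k-1}$ to
  $\alpha_{k+1}$. The gluing lemma gives a measure $\beta$ on $X^{n+1}$ under which each of the blocks
  $(x_0,\dots,x_{k-1})$ and $(x_{k+1},\dots,x_n)$ has the same law as under $\alpha$, while
  $(x_{k-1},x_k,x_{k+1})$ has law $(\rme_0,\rme_{1/2},\rme_1)_\sharp\ppi$. Since
  \begin{align*}
    \int\big(\sfd^2(x_{k-1},x_k)+\sfd^2(x_k,x_{k+1})\big)\,\d\beta
    &=\tfrac12W_2^2(\alpha_{k-1},\alpha_{k+1})
    \le\tfrac12\int\sfd^2(x_{k-1},x_{k+1})\,\d\alpha\\
    &\le\int\big(\sfd^2(x_{k-1},x_k)+\sfd^2(x_k,x_{k+1})\big)\,\d\alpha,
  \end{align*}
  we have $\int A\,\d\beta\le\int A\,\d\alpha$, and so $\beta$ satisfies \eqref{eq:S}.

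  Now let $\beta':=\beta\llcorner\Omega$. We are discarding only paths with $9R^2-A<0$, hence $\beta'\in S_\eps$.
  For $j\ne k$ we have $\beta'_j\le\alpha_j$. By \eqref{eq:steps}, $\beta'_k\le(\rme_{1/2})_\sharp\ppi'$,
  where $\ppi'$ is the restriction of $\ppi$ to the short geodesics. The endpoints of $\ppi'$ are dominated by
  $\alpha_{k-1}$ and $\alpha_{k+1}$. Therefore the inequality $F(\alpha)\le F(\beta')$ and \eqref{eq:Linfty} give
  \[
    a_k\le\|\beta'_k\|\le2\sqrt{a_{k-1}\,a_{k+1}} .
  \]
  This says that the sequence $k\mapsto\log_2a_k-k(n-k)$ is convex on $\{0,\dots,n\}$. As $a_0,a_n\le D$, we
  conclude that $a_k\le2^{k(n-k)}D$.

  \smallskip\noindent
  \emph{Step 3: the limit $\eps\downarrow0$.}
  The bound of Step~2 does not depend on $\eps$. A weak limit point of the minimizers is thus a measure
  $\alpha\in S_0$ with $\|\alpha_k\|\le2^{n^2}D$ for all $k$. Let $p\le1$ be its mass. The remainders
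  $\mu_0-\alpha_0$ and $\mu_1-\alpha_n$ can be coupled at cost at most $4R^2(1-p)$. Using
  $\sfd^2(x_0,x_n)\le A(x)$ and then \eqref{eq:S}, we obtain
  \[
    W^2\le\int A\,\d\alpha+4R^2(1-p)\le W^2-5R^2(1-p).
  \]
  Hence $p=1$, $\alpha_0=\mu_0$, $\alpha_n=\mu_1$, and
  \[
    W^2\le\Big(\sum_{k=1}^nW_2(\alpha_{k-1},\alpha_k)\Big)^2
    \le n\sum_{k=1}^nW_2^2(\alpha_{k-1},\alpha_k)\le\int A\,\d\alpha= W^2 .
  \]
  So $W_2(\alpha_{k-1},\alpha_k)=W/n$ for every $k$. Joining consecutive marginals by Wasserstein geodesics, we get
  a geodesic from $\mu_0$ to $\mu_1$, and thus an optimal plan with $\mu_{k/n}=\alpha_k$. Its geodesics lie in $C$
  and have length at most $2R$, so its restrictions to the intervals $[\frac{k-1}n,\frac kn]$ are short.
  By \eqref{eq:Linfty}, $\|\mu_t\|\le2^{n^2+1}D$ for every $t$.
\end{proof}

\section{From short to long time intervals}\label{sec:long}

For finite $M$ we need a discrete form of the Sturm comparison principle. Compare with the
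continuous version in \cite[\S2]{EKS} and with the dyadic argument of \cite[\S5]{BS}.

\begin{lemma}[Three-point inequalities]\label{lem:three}
  Let $\kappa\in\R$ and $\sfs:=\sfs_\kappa$, let $T\subset[0,1]$ be finite, and let $u:T\to(0,\infty)$.
  Call a triple $a<b<c$ in $T$ \emph{good} if $\kappa(c-a)^2<\pi^2$ and
  \[
    \sfs(c-a)\,u_b\ge\sfs(c-b)\,u_a+\sfs(b-a)\,u_c .
  \]
  If all triples of consecutive points of $T$ are good, then all triples are good.
\end{lemma}

\begin{proof}
  Let $(a,b,c)$ and $(b,c,d)$ be good. Multiply the first inequality by $\sfs(d-b)>0$, and bound
  $\sfs(d-b)u_c$ from below by the second. Using the identity
  \[
    \sfs(c-a)\,\sfs(d-b)=\sfs(b-a)\,\sfs(d-c)+\sfs(c-b)\,\sfs(d-a)
  \]
  and dividing by $\sfs(c-b)>0$, we find
  \[
    \sfs(d-a)\,u_b\ge\sfs(d-b)\,u_a+\sfs(b-a)\,u_d>0 .
  \]
  In particular $\sfs(d-a)>0$. Since $\kappa(d-a)^2<4\pi^2$, this forces $\kappa(d-a)^2<\pi^2$.
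  So $(a,b,d)$ is good, and by symmetry $(a,c,d)$ is good too. The hypothesis is therefore preserved when
  a point is removed from $T$, and we can remove all points except three given ones.
\end{proof}

\begin{proposition}[Convexity along absolutely continuous geodesics]\label{prop:long}
  Let $\ppi$ be an optimal plan such that $\mu_0,\mu_1$ have bounded support and $\mu_t\ll\mm$ for all $t\in[0,1]$.
  \begin{enumerate}[\rm (1)]
  \item If $\|\mu_t\|<\infty$ for all $t$, then $\ppi$ satisfies \CC{\infty}.
  \item $\ppi$ satisfies \CC{M} for every finite $M\ge N$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The set $\supp\ppi$ is compact and its geodesics lie in a compact set $C$. So there is $\tau>0$ such that the
  restriction of $\ppi$ to any time interval of length at most $\tau$ is short.

  (1) The function $t\mapsto\Ent(\mu_t)-\frac K2t^2\int\ell^2\,\d\ppi$ is finite. By Lemma~\ref{lem:short} it is convex on
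  every interval of length at most $\tau$. It is then convex on $[0,1]$, which gives \eqref{eq:Kconv}.

  (2) We recall the standard fact that two geodesics $\gamma,\gamma'\in\supp\ppi$ with $\gamma_b=\gamma'_b$ for some
  $b\in(0,1)$ have the same length. Indeed, if $l,l'$ are their lengths, cyclical monotonicity gives
  \[
    l^2+l'^2\le\big(bl+(1-b)l'\big)^2+\big(bl'+(1-b)l\big)^2=l^2+l'^2-2b(1-b)(l-l')^2 .
  \]
  Consequently, if $J\subset\R$ is closed, the compact set $B:=\{\gamma_b:\gamma\in\supp\ppi,\ \ell(\gamma)\in J\}$ satisfies
  \begin{equation}\label{eq:length}
    \{\gamma_b\in B\}=\{\ell\in J\}\qquad\text{within }\supp\ppi .
  \end{equation}

  Fix $t\in(0,1)$ and a finite set $T\subset[0,1]$ containing $0,t,1$, with gaps at most $\tau/2$. Let $a<b<c$ be
  consecutive in $T$ and $s:=(b-a)/(c-a)$. We apply \eqref{eq:short}, at time $s$, to the restriction of $\ppi$
  to $[a,c]$. By \eqref{eq:length} we obtain, for every closed $J$,
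  \begin{equation}\label{eq:J}
    \int_{\{\ell\in J\}}h^M_b\,\d\ppi\ge\int_{\{\ell\in J\}}
    \Big(\sigma^{(1-s)}_{K/M}\big((c-a)\ell\big)\,h^M_a+\sigma^{(s)}_{K/M}\big((c-a)\ell\big)\,h^M_c\Big)\,\d\ppi .
  \end{equation}
  Let $\lambda:=\ell_\sharp\ppi$. For $r\in T$, let $u_r(\theta)$ be the conditional expectation of $h^M_r$ given
  $\ell=\theta$, that is, the density of $\ell_\sharp(h^M_r\ppi)$ with respect to $\lambda$. It is positive and finite
  $\lambda$-a.e., since $h^M_r$ is positive and integrable.

  As $J$ is arbitrary, \eqref{eq:J} says that for $\lambda$-a.e.\ $\theta$ all consecutive triples are good for the function
  $r\mapsto u_r(\theta)$, with $\kappa=K\theta^2/M$. Here $\kappa(c-a)^2\le|K|\delta^2<\pi^2$ by shortness.
  By Lemma~\ref{lem:three} the triple $(0,t,1)$ is good. Thus $K\theta^2/M<\pi^2$ and
  \[
    u_t(\theta)\ge\sigma^{(1-t)}_{K/M}(\theta)\,u_0(\theta)+\sigma^{(t)}_{K/M}(\theta)\,u_1(\theta)
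    \qquad\text{for $\lambda$-a.e.\ }\theta .
  \]
  Integration with respect to $\lambda$ gives \eqref{eq:CM}.
\end{proof}

\section{Globalization of the $\RCD^*(K,N)$ condition}\label{sec:RCD}

\subsection{The case $N=\infty$}

It remains to remove the bounds on supports and densities. Let $\ppi$ be an optimal plan with
$\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$. Let $G_0:=\emptyset$ and, for $j\ge1$, let $G_j$ be the set of geodesics such that
$\rho_i(\gamma_i)\le j$ and $\sfd(\gamma_i,o)\le j$ for $i=0,1$. Then
\begin{equation}\label{eq:pieces}
  \ppi=\sum_{j\ge1}\ppi^j,\qquad\ppi^j:=\ppi\llcorner(G_j\setminus G_{j-1}),
\end{equation}
and each $\ppi^j$ is an optimal plan whose endpoints have bounded supports and bounded densities.

\begin{proposition}[Global convexity along one geodesic]\label{prop:CD}
  Under {\rm (L)}, any two absolutely continuous measures $\mu_0,\mu_1\in\Ptwo$ are joined by an optimal plan
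  satisfying \CC{\infty}.
\end{proposition}

\begin{proof}
  Decompose an optimal plan from $\mu_0$ to $\mu_1$ as in \eqref{eq:pieces}. By Proposition~\ref{prop:bounded}, applied
  after normalization, we can replace each nonzero $\ppi^j$ with an optimal plan having the same endpoints and bounded
  densities at all times. The sum of the new plans has the same endpoints and the same cost as before. So it is an
  optimal plan, and its marginals $\mu_t=\rho_t\mm$ are absolutely continuous.

  The partial sums are optimal as well, and they satisfy \eqref{eq:Kconv} by Proposition~\ref{prop:long}(1).
  Their costs increase to $W_2^2(\mu_0,\mu_1)$ and their densities $\rho^j_t$ increase to $\rho_t$.
  For every $t\in[0,1]$ their entropies converge to $\Ent(\mu_t)$. Indeed, the functions $(\rho^j_t\log\rho^j_t)^+$
  increase with $j$, and $(\rho^j_t\log\rho^j_t)^-$ is dominated by the integrable function
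  $(\rho_t\log\rho_t)^-+\rho_t$. Hence \eqref{eq:Kconv} passes to the limit.
\end{proof}

\begin{theorem}[Local-to-Global for $\RCD(K,\infty)$]\label{thm:infty}
  Let $(X,\sfd,\mm)\in\XX$ be a locally compact length space. Suppose that $X$ is covered by non-empty open sets
  $U_i$, $i\in I$, and that each $(\bar U_i,\sfd,\mm\llcorner\bar U_i)$ is an $\RCD(K,\infty)$ space.
  Then $(X,\sfd,\mm)$ is $\RCD(K,\infty)$.
\end{theorem}

\begin{proof}
  The space is proper and geodesic, so (L) holds. We use only (L) and the fact that $(X,\sfd,\mm)\in\XX$.
  By Proposition~\ref{prop:CD} and Theorem~\ref{thm:some-every}, inequality \eqref{eq:Kconv} holds for every optimal plan
  whose endpoints have finite entropy, and the marginals of such a plan are then absolutely continuous.
  If the endpoints of $\ppi$ are absolutely continuous but one of them has infinite entropy, \eqref{eq:Kconv} is trivial.
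  In that case $\mu_t\ll\mm$ follows by applying the previous case to each term of \eqref{eq:pieces}.
\end{proof}

\subsection{The case $N<\infty$}

\begin{theorem}[Local-to-Global for $\RCD^*(K,N)$]\label{thm:N}
  Let $N\in[1,\infty)$ and let $(X,\sfd,\mm)\in\XX$ be a length space. Suppose that $X$ is covered by non-empty open sets
  $U_i$, $i\in I$, and that each $(\bar U_i,\sfd,\mm\llcorner\bar U_i)$ is an $\RCD^*(K,N)$ space.
  Then $(X,\sfd,\mm)$ is $\RCD^*(K,N)$.
\end{theorem}

\begin{proof}
  Each $\bar U_i$ is locally compact. Hence $X$ is locally compact, and therefore proper and geodesic, so (L) holds.
  The proof of Theorem~\ref{thm:infty} shows that every optimal plan with absolutely continuous endpoints has absolutely
  continuous marginals at all times. If the endpoints have bounded support, Proposition~\ref{prop:long}(2) gives
  \CC{M} for all $M\in[N,\infty)$.
\end{proof}

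\begin{remark}[Comparison with the original statements]\upshape
  Theorem~\ref{thm:infty} is \cite[Theorem~7.3]{AMS}. Theorem~\ref{thm:N} is \cite[Theorem~7.8]{AMS}, without the
  assumption made there that $\mm(U_i)<\infty$ when $K<0$. In the class $\XX$, the $\RCD$ conditions are equivalent to
  the metric $\BE(K,N)$ condition of \cite[Definition~6.1]{AMS}, by \cite{AGS15,EKS,AMS19}. Through this equivalence,
  which we have not used, the two theorems also give the Bakry-\'Emery form of the result, \cite[Theorem~6.14]{AMS}.
  As in \cite{AMS}, local compactness remains a hypothesis when $N=\infty$.\fr
\end{remark}

\begin{remark}[Spaces that are not infinitesimally Hilbertian]\upshape
  Propositions~\ref{prop:CD} and~\ref{prop:long}(2) use neither (c) nor Theorem~\ref{thm:some-every}. Together they show
  that every space satisfying (L) is $\CD(K,\infty)$, and $\CD^*(K,N)$ if $N<\infty$, in the usual sense of convexity along
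  some geodesic. This is consistent with the example of \cite{Ra16}, where the local inequalities hold only along
  suitably chosen geodesics.\fr
\end{remark}

\end{document}
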